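\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\def\eps{\varepsilon}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}

\title{An edge-coloured bandwidth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the bandwidth theorem of B\"ottcher, Schacht and Taraz, the minimum degree that forces a spanning graph $H$ of bounded degree and sublinear bandwidth is controlled by $\chi(H)$. We prove a version for edge-coloured graphs, in which a second parameter appears. Let $\rho(H)$ be the largest number of vertices of $H$ at pairwise distance at least three. We show that minimum colour degree $(1-1/(n/\rho(H)+50\chi(H)))n$ forces a properly coloured copy of $H$. This is best possible up to the constant $50$, and colour degree below $n-\rho(H)$ never suffices. For every bounded-degree tree with domination number $\gamma\le n/3$, we show that the threshold is $n-\gamma+o(n)$. Without any bandwidth condition, the bound holds with $O(\Delta(H)^{3/2})$ in place of $50\chi(H)$. In particular, the threshold for containing all spanning graphs of maximum degree $\Delta$ is $(1-(1+o_\Delta(1))/\Delta^2)n$.
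\end{abstract}

\section{Introduction}

Dirac's theorem and the Hajnal--Szemer\'edi theorem give minimum degree conditions for particular spanning subgraphs. The bandwidth theorem~\cite{BST} treats a wide class at once. A graph has \emph{bandwidth at most $b$} if its vertices can be labelled $1,\dots,n$ so that adjacent labels differ by at most $b$. The theorem says that minimum degree $(1-1/\chi(H)+o(1))n$ forces every $n$-vertex graph $H$ of bounded degree and bandwidth $o(n)$. This class contains tilings, powers of Hamilton cycles, and all planar graphs of bounded degree~\cite{BPTW}.

We prove an analogue for edge-coloured graphs. The \emph{minimum colour degree} $\delta^c(G)$ is the least number of different colours seen at a vertex of $G$. A subgraph is \emph{properly coloured} if its edges at each vertex have different colours, and \emph{rainbow} if it repeats no colour. We call it \emph{$\ell$-locally rainbow} if all its connected subgraphs on at most $\ell$ vertices are rainbow. For $\ell=3$ this is the same as properly coloured.

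Li~\cite{Li} found the colour degree that forces a rainbow triangle, and Czygrinow, Molla and Nagle~\cite{CMN} did so for larger cliques. Turning to spanning subgraphs, Lo~\cite{Lo} proved that $\delta^c(G)\ge(2/3+o(1))n$ forces a properly coloured Hamilton cycle; see~\cite{Long} for a recent exact version. Cheng, Kano and Wang~\cite{CKW} showed that $n/2$ suffices for some properly coloured spanning tree. Lo and Williams considered perfect \emph{rainbow-$F$-tilings}, that is, partitions of $V(G)$ into rainbow copies of $F$.

\begin{theorem}[Lo and Williams~\cite{LW}]\label{thm:LW}
Let $r\ge5$, $\eps>0$ and let $n$ be a sufficiently large multiple of~$r$. If $G$ has $n$ vertices and $\delta^c(G)\ge(1-\frac1{(2r-3)r}+\eps)n$, then $G$ has a perfect rainbow-$K_r$-tiling.
\end{theorem}

For $r=3$ and $r=4$ they obtained the constants $5/6$ and about $0.91$. Results for general $H$ have instead assumed that each colour is rare. B\"ottcher, Kohayakawa and Procacci~\cite{BKP} found a properly coloured copy of any graph of maximum degree $\Delta$ in $K_n$ when each colour appears at most $n/(22.4\Delta^2)$ times at each vertex, and this order of magnitude is tight~\cite{SV}. Glock and Joos~\cite{GJ} proved a rainbow bandwidth theorem for colourings in which each colour appears $o(n)$ times. For powers of Hamilton cycles under a local condition of this kind, see~\cite{CHY}.

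A \emph{packing} in $H$ is a set of vertices at pairwise distance at least three, and $\rho(H)$ is the largest size of a packing. Note that $\rho(H)\ge n/(\Delta(H)^2+1)$. The example of Fujita and Magnant~\cite{FM} for Hamilton cycles gives the following obstruction.

\begin{proposition}\label{prop:packing}
For every $n$-vertex graph $H$ with at least one edge, there is an edge-coloured graph $G$ on $n$ vertices with $\delta^c(G)=n-\rho(H)-1$ and no properly coloured copy of $H$.
\end{proposition}

Our main result shows that $\rho(H)$ and $\chi(H)$ together govern the threshold.

\begin{theorem}\label{thm:main}
For all $\Delta,\ell\in\mathbb N$ there exist $\beta>0$ and $n_0$ such that the following holds. Let $H$ be a graph on $n\ge n_0$ vertices with maximum degree at most $\Delta$ and bandwidth at most $\beta n$. Then every edge-coloured graph $G$ on $n$ vertices with
\[
\delta^c(G)\ge\left(1-\frac{1}{n/\rho(H)+50\chi(H)}\right)n
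\]
contains an $\ell$-locally rainbow copy of $H$.
\end{theorem}

Proposition~\ref{prop:packing} and a rainbow complete $(\chi(H)-1)$-partite graph give lower bounds. So for \emph{every} such $H$, the threshold is $n-\Theta(\min\{\rho(H),n/\chi(H)\})$, with absolute implicit constants. It is $n-(1+o(1))\rho(H)$ as $\chi(H)\rho(H)/n\to0$. Moreover, the term $50\chi(H)$ has the right order even when it is much smaller than $n/\rho(H)$.

\begin{proposition}\label{prop:chi}
Let $r\ge4$ and $s\ge2$, and let $n$ be a large multiple of $2rs+2$. There is an $n$-vertex graph $H$ with components of order $2rs+2$, with $\chi(H)=2r$ and $n/\rho(H)=rs+1$, such that some edge-coloured graph $G$ on $n$ vertices with
\[
\delta^c(G)\ge\left(1-\frac{1}{n/\rho(H)+\chi(H)/24}\right)n-4
\]
has no properly coloured copy of $H$.
\end{proposition}

For trees the chromatic term can be removed. If $T$ is a tree, then $\rho(T)$ equals the domination number $\gamma(T)$, by a theorem of Meir and Moon~\cite{MM}. In the uncoloured setting, all bounded-degree spanning trees have the same threshold $(1/2+o(1))n$~\cite{KSStrees}. Here the threshold depends on the tree.

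\begin{theorem}\label{thm:trees}
For all $\Delta,\ell\in\mathbb N$ and $\eps>0$ there exists $n_0$ such that the following holds. Let $T$ be a tree on $n\ge n_0$ vertices with maximum degree at most $\Delta$. Then every edge-coloured graph $G$ on $n$ vertices with $\delta^c(G)\ge n-\min\{\gamma(T),n/3\}+\eps n$ contains an $\ell$-locally rainbow copy of $T$.
\end{theorem}

By Proposition~\ref{prop:packing}, this is asymptotically sharp for each tree with $\gamma(T)\le n/3$. Our last theorem drops the bandwidth condition, at the cost of a larger second term.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds for every $\Delta\in\mathbb N$ and all $n\ge n_0(\Delta)$. Let $H$ be a graph on $n$ vertices with maximum degree at most $\Delta$. Then every edge-coloured graph $G$ on $n$ vertices with
\[
\delta^c(G)\ge\left(1-\frac{1}{n/\rho(H)+C\Delta^{3/2}}\right)n
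\]
contains a properly coloured copy of $H$.
\end{theorem}

We list some consequences. Part~(i) asymptotically solves the colour degree version of the Bollob\'as--Eldridge--Catlin problem. In (i) and (ii), the term $o(1)$ tends to zero as $\Delta\to\infty$.

\begin{corollary}\label{cor}
Let $n$ be large in terms of $\Delta$ or $F$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The minimum colour degree that forces a properly coloured copy of every $n$-vertex graph of maximum degree at most $\Delta$ is $(1-(1+o(1))/\Delta^2)n$.
\item For planar graphs of maximum degree at most $\Delta$, it is $(1-(2/3+o(1))/\Delta)n$.
\item If $F$ is connected and $|F|$ divides $n$, then $\delta^c(G)\ge(1-1/(|F|/\rho(F)+50\chi(F)))n$ forces a perfect rainbow-$F$-tiling.
\end{enumerate}
\end{corollary}

For $F=K_r$ the bound in (iii) is $(1-1/(51r))n$. This replaces the quadratic term in Theorem~\ref{thm:LW} by one of the correct order, although it does not give the sharp constant.

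\subsection{Organisation of the paper and proof sketch of Theorem~\ref{thm:main}}

Section~\ref{sec:notation} contains notation and the two constructions. In Section~\ref{sec:convert} we pass to digraphs, as in~\cite{CMN,LW}. The task becomes to embed $H$ so that each vertex sends an arc to all but at most one of its neighbours. Theorem~\ref{thm:general} needs nothing more and is proved in Section~\ref{sec:general}.

The difficulty is that only out-degrees are controlled, so some vertices may receive almost no arcs. We place such vertices on a packing of $H$ and call them \emph{guests}. No vertex then has two guests as neighbours. The same freedom lets us absorb leftover vertices. We use this in Section~\ref{sec:absorb} to turn a suitable map from $H$ to a reduced digraph into a spanning embedding. In Section~\ref{sec:tilings} we fractionally tile the reduced digraph by cliques, some of which carry a guest, and prove a sharper version for trees. Theorems~\ref{thm:main} and~\ref{thm:trees} follow in Section~\ref{sec:proof}, where we cut $H$ into small pieces and send each piece to a random tile. Section~\ref{sec:remarks} contains open problems.

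\section{Notation and extremal constructions}\label{sec:notation}

Digraphs have no loops, but may contain both $uv$ and $vu$, in which case $uv$ is a \emph{double edge}. We regard a double edge as a directed cycle of length two. A \emph{double clique} is a set in which every pair is a double edge. A vertex $v$ \emph{misses} $u$ if $u\notin N^+(v)$. We write $M(v)$ for the set of vertices that $v$ misses, so $v\in M(v)$. Let $\Gamma(v)$ be the set of vertices that miss $v$ or are missed by $v$, and let $\Gamma(K)=\bigcup_{v\in K}\Gamma(v)$. We say that $v$ \emph{accepts} a set $J$ if $J\subseteq N^+(v)$.

A map $f$ from $V(H)$ to the vertex set of a digraph is \emph{admissible} if
\begin{itemize}
\item for each edge $pq$ of $H$, at least one of $f(p)f(q)$ and $f(q)f(p)$ is an arc, and
\item each $p\in V(H)$ has at most one neighbour $q$ such that $f(p)$ misses $f(q)$.
\end{itemize}
A vertex $p$ is \emph{free} if $f(q)$ accepts $f(N_H(q)\setminus\{p\})$ for every $q\in N_H(p)$. An admissible map stays admissible if the image of a free vertex $p$ is changed to any vertex that accepts $f(N_H(p))$.

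Constants in a hierarchy $a\ll b\ll c$ are positive and are chosen from right to left. We ignore rounding where it is immaterial.

\subsection{Lower bound constructions}

In both constructions, vertices also serve as colours, and every edge whose colour is not specified has a colour of its own. The second is modelled on the constructions in~\cite{LW}.

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Take an independent set $X$ of size $\rho(H)+1$ and a clique $Y$ on the other vertices. Join each $y\in Y$ to all of $X$ in colour $y$. Every vertex sees $|Y|$ colours. In a properly coloured spanning subgraph, no vertex has two neighbours in $X$, so $X$ is a packing. Hence this subgraph is not $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
Form $F$ from a complete $2r$-partite graph with classes of size $s$ by adding a vertex $u$ joined to $r$ of the classes and a vertex $v$ joined to the other $r$. Then $\chi(F)=2r$ and $\rho(F)=2$. Let $H$ consist of disjoint copies of $F$. Put $L=rs+1$ and $m=\lceil n/(4(L+r/12))\rceil$.

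Partition $V(G)$ into $X,Y,Z$ with $|X|=4m$ and $|Z|=2m$, and fix $X_0\subseteq X$ of size $m$. Let $G[X]$ and $G[Z]$ be balanced complete bipartite graphs, and add all edges inside $Y$ and between $Y$ and $Z$. Join each $y\in Y$ to all of $X$ in colour $y$, and each $x\in X_0$ to all of $Z$ in colour $x$. Then $\delta^c(G)=n-4m$.

Suppose that $G$ contains a properly coloured $H$. Any two vertices of $F$, other than the pair $u,v$, have three whole classes as common neighbours. If both lie in $X$, then none of these neighbours lies in $Y$ and at most one lies in $Z$. This gives a triangle in $G[X]$, which is impossible. So a copy of $F$ has at most two vertices in $X$, and if it has two, then each of its other vertices is adjacent to one of them.

At most $m$ vertices of $Z$ have an $H$-neighbour in $X$. Since $G[Z]$ is bipartite, a copy of $F$ has at most $2s+2$ vertices in $Z$. Thus at least $m/(2s+2)$ copies have at most one vertex in $X$, and so $4m\le n/L-m/(2s+2)$. This gives $n>4m(L+r/12)$, a contradiction.
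\end{proof}

\section{Edge-coloured graphs to digraphs}\label{sec:convert}

The digraph in the next proposition is that of Czygrinow, Molla and Nagle~\cite{CMN}. We add a sparse family $\F$ that records the colour coincidences which the digraph does not see.

\begin{proposition}\label{prop:convert}
Let $G$ be an edge-coloured graph on $n$ vertices, with $n$ large. There are a digraph $D$ on $V(G)$, all of whose arcs lie on edges of $G$, and a family $\F$ of vertex sets of sizes $2$, $3$ and $4$ such that
\begin{enumerate}[label={\rm(D\arabic*)}]
\item $\delta^+(D)\ge\delta^c(G)-\sqrt n$, and the arcs leaving any vertex have distinct colours;
\item $\F$ contains $\{y,u,u'\}$ whenever $yu$ is an arc and $yu'$ is another edge of the same colour, and $\F$ contains the vertex set of any two disjoint arcs of the same colour;
\item if $1\le|S|\le3$ and $S\notin\F$, then $S\cup\{v\}\in\F$ for at most $n^{4/5}$ vertices $v$.
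\end{enumerate}
\end{proposition}

\begin{proof}
For each vertex $v$ and each colour that appears between $1$ and $\sqrt n$ times at $v$, choose one edge $vu$ of this colour and add the arc $vu$. This gives (D1). Each colour is used by at most $n$ arcs, so each vertex lies in at most $n^2$ of the $4$-sets in (D2). In a triple from (D2), the vertices $y,u'$ determine $u$, and $y,u$ leave at most $\sqrt n$ choices for $u'$. So each vertex lies in at most $3n^{3/2}$ such triples.

Put all these sets in $\F$. Then add each triple that lies in at least $\sqrt n$ of the $4$-sets. Each vertex now lies in at most $6n^{3/2}$ triples of $\F$. Finally, add each pair that lies in at least $n^{3/4}$ of these triples. Each vertex lies in at most $12n^{3/4}$ such pairs, and (D3) follows.
\end{proof}

Given $\ell$, call a partial map from $V(H)$ to $V(G)$ \emph{safe} if no set of vertices at pairwise distance at most $\ell$ in $H$ is mapped onto a member of $\F$. By (D2), a map $V(H)\to V(D)$ that is injective, admissible and safe gives an $\ell$-locally rainbow copy of $H$. By (D3), when we extend a safe map to one more vertex, all but $O_{\Delta(H),\ell}(n^{4/5})$ choices keep it safe.

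\subsection{Regularity lemma}

A bipartite graph with classes $A,B$ is \emph{$\xi$-regular} if the density between any $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\xi|A|$ and $|B'|\ge\xi|B|$ differs from the overall density by less than $\xi$. We use the diregularity lemma of Alon and Shapira~\cite{AS}, together with the reduced digraph from~\cite[Section~5.1]{LW}.

\begin{lemma}\label{lem:reg}
Let $1/n\ll1/t_0\ll\xi\ll d\ll\eps$, and let $D$ be an $n$-vertex digraph with $\delta^+(D)\ge(1-a+\eps)n$. There are a partition $V_0,V_1,\dots,V_t$ of $V(D)$ and a digraph $R$ on $[t]$ such that
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $1/\xi\le t\le t_0$, $|V_0|\le\xi n$ and $|V_1|=\dots=|V_t|=:m$;
\item $\delta^+(R)\ge(1-a)t$;
\item whenever $i,j$ are adjacent in $R$, there is a $\xi$-regular graph $G_{ij}=G_{ji}$ of density at least $d$ between $V_i$ and $V_j$; if $ij\in E(R)$, then all edges of $G_{ij}$ are arcs of $D$ from $V_i$ to $V_j$;
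\item for each $v\in V(D)$, the set $A_v=\{i\in[t]:|N^+_D(v)\cap V_i|\ge dm\}$ has size at least $(1-a)t$.
\end{enumerate}
\end{lemma}

Property (R4) follows directly from (R1) and the bound on $\delta^+(D)$.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

The main point is the choice of guests. Essentially, we take the vertices missed by one random vertex, in the spirit of dependent random choice~\cite{FS}. The last step is the swapping argument of Sauer and Spencer~\cite{SS}. We call the vertices of $H$ \emph{positions}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $C$ be large. In this proof, the constants implicit in $O(\cdot)$ are absolute and do not depend on $C$. Take $D$ and $\F$ from Proposition~\ref{prop:convert}, and set
\[
N=\frac n{\rho(H)}+C\Delta^{3/2},\qquad k=\frac nN+\sqrt n,\qquad\eta=\frac{\Delta k}n,\qquad s=100\eta,\qquad\theta=200\eta\sqrt\Delta.
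\]
Then $|M(v)|\le k$ for all $v$, and $2s\le\theta\le400/C$. Since $N$ is bounded in terms of $\Delta$,
\[
\rho(H)\ge\frac nN\left(1+\frac{C\Delta^{3/2}}N\right)\ge\left(1+\frac{C\theta}{400}\right)k.
\]
Fix a packing $P$ of size $(1+C\theta/400)k\le2k$.

Let $M^*(v)$ be the set of all $u\ne v$ such that $vu$ is either a non-edge or has a colour that is repeated at $v$. Then $|M^*(v)|\le2k$. Two vertices \emph{conflict} if one of them lies in $M^*$ of the other. Every subgraph of the conflict graph has average degree at most $4k$. Let $Y$ be the set of vertices with at most $8k$ conflicts, and $W$ the set of those with more than $n/(8\Delta)$. Then $|Y|\ge n/2$, $|W|\le32\Delta k$ and $W\cap Y=\emptyset$. For $S\subseteq V(G)$, let $q(S)$ be the proportion of vertices of $Y$ that accept $S$.

\begin{claim}\label{clm:place}
We can place the vertices of $W$ on distinct positions so that the following hold, where a \emph{guest} is a vertex of $W$ placed on $P$.
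\begin{enumerate}[label={\rm(\roman*)}]
\item No two conflicting vertices are on adjacent positions.
\item For every position $p$, the set $S$ of non-guests placed on $N_H(p)$ satisfies $q(S)\ge s$.
\item If a guest $x$ and a non-guest $v$ are placed at distance two, then $\{x,v\}\notin\F$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Put $h(v)=1-q(\{v\})$ and $h(S)=\sum_{v\in S}h(v)$. Then $h(V(G))\le k$ and $q(S)\ge1-h(S)$. Let $X_0=\{v\in W:h(v)>1-\theta\}$, so $|X_0|\le2k$. Choose $y_0\in Y$ uniformly at random. Then $\mathbb E|X_0\cup M(y_0)|\le k+2\theta k$.

Independently, give each $v\in W\setminus X_0$ three uniformly random positions as \emph{options}. Order these vertices so that each conflicts with at most $4k$ earlier ones. In this order, place each vertex on an option that is unoccupied, is not in or adjacent to $P$, and is not adjacent to a conflicting vertex. If there is no such option, the vertex \emph{fails}. At most $40\Delta k=40\eta n$ positions are excluded at any time. As $\eta^2\Delta\le1$, the expected number of failures is $O(\Delta k\eta^3)=O(\theta k)$.

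For a position $p$, let $S_p$ be the set of vertices with an option in $N_H(p)$. It contains each vertex of $W\setminus X_0$ independently with the same probability $\pi\le3\Delta/n$. Writing $e_j(S)$ for the sum of $h(v_1)\cdots h(v_j)$ over all ordered $j$-tuples of distinct vertices of $S$, we have $\mathbb E\,e_j(S_p)\le(3\eta)^j$.

Call $p$ \emph{bad} if $q(S_p\setminus M(y_0))<s$. A fixed set $S$ can equal $S_p\setminus M(y_0)$ only if $y_0$ accepts $S$. Hence
\[
\mathbb P(S_p\setminus M(y_0)=S)\le q(S)(1-\pi)^{-k}\,\mathbb P(S_p=S)\le2q(S)\,\mathbb P(S_p=S).
\]
If $S\subseteq W\setminus X_0$ and $q(S)<s$, then $h(S)>1-s$, and so $e_2(S)\ge(1-s)(\theta-s)\ge\theta/4$. By Markov's inequality,
\[
\mathbb P(p\text{ is bad})\le2s\,\mathbb P(e_2(S_p)\ge\theta/4)=O(\eta^2/\sqrt\Delta).
\]
The expected number of bad positions is therefore $O(\theta k)$.

Call $p$ \emph{overloaded} if $S_p$ still has $h$-weight more than $1/2$ after its five heaviest vertices are deleted. In this case $e_6(S_p)\ge2^{-6}$, which has probability $O(\eta^6)$. So the expected number of vertices placed next to an overloaded position is $O(\Delta n\eta^6)=O(\Delta^2\eta^5k)=O(\theta k)$.

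Let $X$ consist of $X_0$, the set $M(y_0)\cap W$, the failed vertices, the five heaviest vertices of $S_p$ for each bad $p$ (or all of $S_p$ if it has fewer), and the vertices placed next to an overloaded position. In some outcome, $|X|\le k+O(\theta k)\le|P|-\theta k$. Remove the vertices of $X$ from their positions. For each $p$, the set $S$ remaining on $N_H(p)$ lies in $S_p\setminus M(y_0)$, and $h(S)\le1/2$ if $p$ is bad. This gives (ii).

Now place $X$ on $P$ greedily. By (D3), condition (iii) excludes at most $\Delta^2n^{4/5}<\theta k$ positions for each guest. No occupied position is adjacent to $P$, so (i) holds too.
\end{proofclaim}

Call an unoccupied position \emph{hard} if the conflict degrees of the vertices of $W$ placed next to it sum to more than $n/8$. There are at most $32\Delta k$ hard positions. We fill them one at a time. On a hard position $p$, we place an unused $y\in Y$ such that
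\begin{itemize}
\item $y$ accepts the non-guests of $W$ on $N_H(p)$;
\item $y\notin M^*(v)$ for each $v\in W$ on $N_H(p)$, and $y$ conflicts with no vertex of $Y$ on $N_H(p)$;
\item $\{x,v,y\}\notin\F$ whenever a guest $x$ and a non-guest $v\in W$ are on $N_H(p)$.
\end{itemize}
By Claim~\ref{clm:place}, at least $s|Y|\ge50\Delta k$ vertices satisfy the first condition. At most $32\Delta k$ are used, and the other two conditions exclude at most $8\Delta k+\Delta n^{4/5}$. So $y$ exists. By (D1) and (D2), the edges from $y$ to the vertices of $W$ on $N_H(p)$ have distinct colours.

At most $64\Delta k\le n/4$ positions are now occupied. Call the others \emph{late}. Place the remaining vertices on the late positions so as to minimise the number of edges of $H$ that carry a conflicting pair. Suppose that a vertex $v$ on a late position $p$ conflicts with a vertex on $N_H(p)$. As $p$ is not hard, at most $n/8+\Delta\cdot n/(8\Delta)=n/4$ vertices conflict with some vertex on $N_H(p)$. As $v\notin W$, at most $n/8$ positions are adjacent to a vertex that conflicts with $v$. So there is a late position $p'\ne p$, not adjacent to $p$, such that swapping the vertices on $p$ and $p'$ leaves no conflict at either. This contradicts minimality.

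We have thus found a copy of $H$ in $G$. If one of its edges $yv$ has $v\in M^*(y)$, then $y$ is on a hard position and $v\in W$. We saw that such edges have distinct colours at $y$. Hence the copy is properly coloured.
\end{proof}

\section{Absorption lemma}\label{sec:absorb}

We embed almost all of $H$ by a random greedy algorithm, as in the proof of the blow-up lemma~\cite{KSS}. The leftover vertices are then absorbed by switching, in the manner of~\cite{BMPP}.

\begin{lemma}\label{lem:embed}
Let $1/n\ll\beta\ll1/t_0\ll\xi\ll\sigma\ll d,1/\Delta,1/\ell$ with $\ell\ge3$. Let $G,D,\F$ be as in Proposition~\ref{prop:convert}, and let $V_0,\dots,V_t$ and $R$ satisfy {\rm(R1)--(R4)}. Let $H$ be a graph on $[n]$ with maximum degree at most $\Delta$ and $|p-q|\le\beta n$ for all $pq\in E(H)$. Suppose that $f:V(H)\to V(R)$ is admissible, and that $Q\subseteq[\sigma n]$ is a set of free vertices at pairwise distance more than $2\ell$ such that
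\begin{enumerate}[label={\rm(A\arabic*)}]
\item each set $f^{-1}(i)$ has at most $(1+\xi)n/t$ vertices, of which at most $\sqrt\sigma n/t$ lie in $[2\sigma n]$ and at least $\sigma^2n/t$ lie in $Q$;
\item for each $p\in Q$, at least $(1/2+\sigma)t$ vertices of $R$ accept $f(N_H(p))$;
\item for all $A,B\subseteq[t]$ with $|A|\ge(1-a)t$ and $|B|\ge t/2$, at least $\sigma^2n$ vertices $p\in Q$ satisfy $f(N_H(p))\subseteq A$ and $f(p)\in B$.
\end{enumerate}
Then $G$ contains an $\ell$-locally rainbow copy of $H$.
\end{lemma}

\begin{proof}
Let $\xi\ll\alpha\ll\sigma$ and $d_0=(d/2)^\Delta$. Choose $\lceil\alpha n/t\rceil$ vertices from each set $Q\cap f^{-1}(i)$ and call them \emph{holes}. There are at most $2\alpha n$ holes, and each $f^{-1}(i)$ contains at most $(1-\alpha/2)m$ other vertices.

For $q=1,\dots,n$ in turn, skipping the holes, we choose $\varphi(q)\in V_{f(q)}$. Each non-hole $p$ has a \emph{candidate set} $C(p)$. Just before step $\max\{1,p-\beta n\}$, we set it to be the unused part of $V_{f(p)}$. When a neighbour $q<p$ is embedded, we intersect $C(p)$ with the neighbourhood of $\varphi(q)$ in $G_{f(p)f(q)}$. If $p$ is a hole with $j$ embedded neighbours, we call $i\in[t]$ \emph{alive for $p$} if $i$ accepts $f(N_H(p))$ and at least $(d/2)^jm$ vertices of $V_i$ accept the images of these $j$ neighbours.

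We choose $\varphi(q)$ uniformly at random among the unused vertices of $C(q)$ for which
\begin{enumerate}[label={\rm(\roman*)}]
\item every candidate set keeps at least a $d/2$ proportion of its vertices;
\item every hole loses at most $\sqrt\xi t$ alive indices;
\item $\varphi$ stays safe.
\end{enumerate}
By (i), candidate sets always have size at least $\alpha d_0m/2$. So by regularity, at most $\Delta\xi m$ vertices violate (i). At most one hole is adjacent to $q$, and each of its alive indices is lost for at most $\xi m$ choices. So at most $\sqrt\xi m$ vertices violate (ii). Only $O(n^{4/5})$ violate (iii), and at most $\beta n$ vertices of $C(q)$ have been used. Thus at most $2\sqrt\xi m$ vertices of $C(q)$ are unavailable, and the algorithm never gets stuck.

Call $U\subseteq V(G)$ \emph{rich} if it is the set of all vertices that accept some given set of at most $\Delta$ vertices, and $B_U=\{i\in[t]:|U\cap V_i|\ge d_0m\}$ has size at least $t/2$. By (A2) and (ii), for each hole $p$ the set $U_p$ of vertices that accept $\varphi(N_H(p))$ is rich. A non-hole $p\in Q$ is a \emph{$(v,U)$-absorber} if $v$ accepts $\varphi(N_H(p))$, we have $\varphi(p)\in U$, and changing $\varphi(p)$ to $v$ keeps $\varphi$ safe.

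\begin{claim}
With positive probability, there are at least $3\alpha n$ $(v,U)$-absorbers for every $v\in V(G)$ and every rich $U$.
\end{claim}

\begin{proofclaim}
Fix $v$ and $U$. By (R4) and (A3), at least $\sigma^2n/2$ non-holes $p\in Q$ satisfy $f(N_H(p))\subseteq A_v$ and $f(p)\in B_U$. The balls of radius $\ell$ around them are disjoint, contain no holes and lie in $[2\sigma n]$. For $q$ in the ball around $p$, define a target set $T(q)$ to be $U$ if $q=p$, to be $N_D^+(v)$ if $q\in N_H(p)$, and to be $V(G)$ otherwise. By (A1), we have $|C(q)\cap T(q)|\ge d_0m/2$ when $C(q)$ is created. Say that step $q$ \emph{succeeds} if
\begin{itemize}
\item $\varphi(q)\in T(q)\setminus\{v\}$;
\item for each later neighbour $q'$ of $q$ in the ball, $C(q')\cap T(q')$ keeps at least a $d/2$ proportion of its vertices;
\item the partial map obtained from $\varphi$ by sending $p$ to $v$ stays safe.
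\end{itemize}
If all earlier steps in the ball succeeded, then $|C(q)\cap T(q)|\ge d_0^2m/2$. As above, the remaining requirements exclude at most $3\sqrt\xi m$ vertices. So step $q$ succeeds with probability at least $\kappa=d_0^2/4$, whatever the rest of the history. If all steps in the ball succeed, then $p$ is a $(v,U)$-absorber.

We may therefore couple the algorithm with independent events of probability $\kappa$, one for each step, so that $p$ is an absorber whenever all the events in its ball occur. Hence the number of absorbers dominates a binomial variable with parameters $\sigma^2n/2$ and $\kappa^{(\Delta+1)^\ell}$. By Chernoff's bound it is less than $3\alpha n$ with exponentially small probability. There are only $O(n^{\Delta+1})$ pairs $(v,U)$, so the claim follows.
\end{proofclaim}

Pair the unused vertices of $G$ with the holes. For each pair $(v,p)$, choose a different $(v,U_p)$-absorber $p'$ such that putting $\varphi(p')$ on $p$ is safe. This is possible, since at most $2\alpha n+O(n^{4/5})$ absorbers are excluded. Move $\varphi(p')$ to $p$ and put $v$ on $p'$. We have only changed images of free vertices at pairwise distance more than $2\ell$. Together with (R3), this shows that the resulting bijection $V(H)\to V(D)$ is admissible and safe.
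\end{proof}

\section{Fractional tilings with guests}\label{sec:tilings}

In this section $R$ is a digraph. A \emph{weighting} is a function $\mu:V(R)\to[0,\infty)$ with $\mu(M(i))\le1$ for every vertex $i$. We write $|\mu|$ for its total weight and $\one_K$ for the indicator of $K$. A \emph{combination} is a linear combination with non-negative coefficients.

\subsection{Double cliques and Farkas' lemma}

Farkas' lemma says that $\mu$ is a combination of finitely many given vectors if and only if every linear functional that is non-negative on them is non-negative on $\mu$. We also need weighted forms of three standard facts.

\begin{fact}\label{fact}
Let $\mu$ be a non-zero weighting and $r\in\mathbb N$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $|\mu|>2(r-1)$, then the support of $\mu$ contains a double $r$-clique.
\item $\mu$ is a combination of indicators of double cliques, with coefficients of sum at most $2$.
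\item If $\mu(\Gamma(i))\le|\mu|/r$ for all $i$ in the support of $\mu$, then $\mu$ is a combination of indicators of double $r$-cliques.
\end{enumerate}
\end{fact}

\begin{proof}
Since $\sum_i\mu(i)\mu(\Gamma(i))\le2|\mu|$, some $i$ in the support has $\mu(\Gamma(i))\le2$. For (i), take $i$, delete $\Gamma(i)$ and repeat. For (ii), we assign to each vertex $j$ a finite union of intervals in $[0,2]$ of measure $\mu(j)$, so that distinct vertices not joined by a double edge get disjoint sets. This is possible by induction, treating $i$ last. The vertices assigned any given point form a double clique.

For (iii), let $w:V(R)\to\mathbb R$ have non-negative sum on each double $r$-clique. Choose $i_1,\dots,i_r$ in the support so that $i_j$ minimises $w$ outside $\Gamma(\{i_1,\dots,i_{j-1}\})$. The vertices $i$ with $w(i)<w(i_j)$ have total $\mu$-weight at most $(j-1)|\mu|/r$. Hence $\sum_i\mu(i)w(i)\ge\frac{|\mu|}r\sum_jw(i_j)\ge0$, and Farkas' lemma applies.
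\end{proof}

\subsection{Tilings by cliques}

A double $r$-clique $K$ is \emph{$\mu$-linked} if there is a double $r$-clique $K'$ disjoint from $\Gamma(K)$ with $\mu(\Gamma(K'))\le|\mu|/3$. This property will let us connect different tiles.

\begin{lemma}\label{lem:cliques}
Let $r\ge2$ and $L\ge1$, and let $\mu$ be a weighting with $|\mu|\ge L+48r$. Then $\mu$ is a combination of vectors $\one_K$ and $\one_x+\frac{L-1}r\one_K$, where $K$ is a $\mu$-linked double $r$-clique and $x$ accepts $K$.
\end{lemma}

\begin{proof}
Put $W=|\mu|$ and $g(i)=\mu(\Gamma(i))$, so $\sum_i\mu(i)g(i)\le2W$. Call $i$ \emph{light} if $g(i)\le W/(3r)$ and \emph{heavy} otherwise. The heavy vertices have weight at most $6r$. If $K$ is a light double $r$-clique, then the light vertices outside $\Gamma(K)$ have weight at least $2W/3-6r$. So $K$ is $\mu$-linked by Fact~\ref{fact}(i).

Let $X=\{i:g(i)>W-24r\}$, and let $Y$ be the set of the other heavy vertices. We have $\mu(X)(W-24r)\le\sum_{i\in X}\mu(i)g(i)\le\mu(X)+W$. Therefore
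\begin{equation}\label{eq:X}
L\mu(X)\le\frac{W(W-48r)}{W-24r-1}\le W-24r+1.
\end{equation}

We first cover $Y$. Apply Fact~\ref{fact}(ii) to the restriction of $\mu$ to $Y$. Split each resulting clique $I$ into as few parts as possible, subject to each part being a single vertex or having $g$-sum at most $W/3$. Any two parts together have $g$-sum more than $W/3$, so there are at most $1+6\sum_{i\in I}g(i)/W$ parts. This expresses $\mu|_Y$ as a combination of indicators of double cliques $J$, with coefficients of sum at most $2+12=14$. Each $J$ has fewer than $r$ vertices and satisfies $\mu(\Gamma(J))\le W-24r$.

We greedily extend these cliques to $r$-cliques by light vertices. This uses light weight at most $14r$ in total. So at any time, the unused light weight outside $\Gamma(J)$ is at least $24r-6r-14r=4r$, and its support contains a double $2r$-clique. We extend $J$ by $r-|J|$ of these vertices; another $r$ of them show that the extension is $\mu$-linked. We give the extension as large a coefficient as possible. Each round exhausts a vertex or a clique $J$, so the process ends. Let $\lambda$ be the unused weight on the light vertices. Then $|\lambda|\ge W-20r$.

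Next we cover $X$. For $x\in X$, let $\lambda_x$ be the restriction of $\lambda$ to $N^+(x)$. Since $|\lambda_x|\ge W-20r-1\ge W/3$, Fact~\ref{fact}(iii) applies to $\lambda_x$. Put $\theta_x=(L-1)\mu(x)/|\lambda_x|$. Then $\mu(x)\one_x+\theta_x\lambda_x$ is a combination of vectors $\one_x+\frac{L-1}r\one_K$, where $K$ is light and is accepted by $x$.

The weight that remains is
\[
\lambda'=\lambda-\sum_{x\in X}\theta_x\lambda_x=\theta\lambda+\sum_{x\in X}\theta_x(\lambda-\lambda_x),\qquad\text{where }\theta=1-\sum_{x\in X}\theta_x.
\]
By \eqref{eq:X}, $\theta\ge(4r-2)/(W-20r-1)\ge3r/(W-20r)$. Each $\lambda-\lambda_x$ is non-negative and has total weight at most $1$. As $W\ge40r$, every light $i$ satisfies
\[
\lambda'(\Gamma(i))\le\frac{\theta W}{3r}+1\le\frac{\theta(W-20r)}r\le\frac{|\lambda'|}r.
\]
Applying Fact~\ref{fact}(iii) to $\lambda'$ completes the proof.
\end{proof}

\subsection{Tilings by cycles}

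A rooted tree can be wound around any directed cycle, because each vertex may miss its parent. With these extra tiles, no additive term is needed.

\begin{lemma}\label{lem:cycles}
Let $\mu$ be a weighting with $|\mu|\ge L\ge3$. Then $\mu$ is a combination of indicators of directed cycles and of vectors $\one_x+\frac{L-1}2\one_K$, where $K$ is a double edge accepted by $x$.
\end{lemma}

\begin{proof}
Let $w:V(R)\to\mathbb R$ have non-negative inner product with all these vectors. Fix $s>0$, and let $S=\{i:w(i)<-(L-1)s\}$ and $T=\{i:w(i)\le s\}$. We claim that
\begin{equation}\label{eq:level}
\mu(V(R)\setminus T)\ge(L-1)\mu(S).
\end{equation}
We may assume that $S\ne\emptyset$. Suppose that from each vertex of $S$, a directed walk of length one or two in $R[T]$ leads to $S$. Concatenating such walks gives a closed walk of negative $w$-sum, and hence a directed cycle of negative $w$-sum, a contradiction. So some $x\in S$ has no such walk. Then $S\subseteq M(x)$, so $\mu(S)\le1$. Also, each vertex of $U=T\setminus M(x)$ misses all of $S$.

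The set $U$ contains no double edge, since $w(x)+(L-1)s<0$. Thus
\[
\mu(U)^2\le2\sum_{u\in U}\mu(u)\,\mu(M(u)\cap U)\le2\mu(U)(1-\mu(S)).
\]
It follows that $\mu(V(R)\setminus T)\ge L-1-\mu(U)\ge L-3+2\mu(S)\ge(L-1)\mu(S)$, which is~\eqref{eq:level}.

Integrating \eqref{eq:level} over $s>0$ gives $\sum_i\mu(i)\max\{w(i),0\}\ge\sum_i\mu(i)\max\{-w(i),0\}$. So $\sum_i\mu(i)w(i)\ge0$, and we are done by Farkas' lemma.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:trees}}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:trees}]
We refer to the two theorems as cases (a) and (b), and write $H=T$ in case (b). We may assume that $H$ has an edge, $\Delta\ge2$, $\ell\ge3$ and
\[
1/n\ll\beta\ll\zeta\ll1/t_0\ll\xi\ll\sigma\ll d\ll\eps\ll1/\Delta,1/\ell.
\]
Label $V(H)$ by $[n]$ so that adjacent labels differ by at most $\beta n$. In case (b) this is possible because bounded-degree trees have bandwidth $o(n)$~\cite{BPTW}.

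Let $P$ consist of the first $\min\{\rho(H),\lfloor n/3\rfloor\}$ vertices of a largest packing, and put $L=n/|P|$. Then $3\le L\le\Delta^2+1$. In case (a) let $r=\chi(H)$ and $N=L+48r$, so $N+1\le n/\rho(H)+50r$. In case (b) let $N=L$. In both cases, decreasing $\eps$ if necessary, $\delta^c(G)\ge(1-1/N+\eps)n$. Put $a=1/N-\eps/2$. Proposition~\ref{prop:convert} and Lemma~\ref{lem:reg} give $D$, $\F$ and $R$ satisfying (R1)--(R4). In particular, $|M(i)|\le at$ for all $i\in V(R)$.

Every vertex is within distance two of a largest packing, so $|P\cap[\sigma n]|\ge\sigma n/(2\Delta^2+2)$. Hence there is a set $Q^*\subseteq P\cap[\sigma n]$ of $\sigma^{3/2}n$ vertices at pairwise distance more than $2\ell$. It suffices to find $f$ and $Q\subseteq Q^*$ as in Lemma~\ref{lem:embed}.

In case (a), a \emph{core} is a double $r$-clique $K$ for which some double $r$-clique $K'$ is disjoint from $\Gamma(K)$ and has $|\Gamma(K')|\le2t/5$. In case (b), a core is a directed cycle. A \emph{tile} $\tau$ is a core $K$, possibly with a \emph{guest} $x\in[t]$. If there is a guest, we require in case (a) that $x$ accepts $K$, and in case (b) that $K$ is a double edge containing an out-neighbour of $x$.

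Let $u_\tau$ be the uniform distribution on $K$. Let $g_\tau=u_\tau$ if there is no guest, let $g_\tau=\one_x$ if $x$ accepts $K$, and otherwise let $g_\tau=(\one_x+\one_y)/2$, where $y$ is the out-neighbour of $x$ in $K$. These are the intended distributions of $f(p)$ for $p\notin P$ and $p\in P$, respectively. The \emph{load} of $\tau$ is $(1-1/L)u_\tau+g_\tau/L$.

\begin{claim}\label{clm:tile}
There is a random tile whose expected load is uniform on $[t]$, and which is declared \emph{special} with probability $\eta=\eps/100$. A special tile has a guest $x$ and a non-empty \emph{host} $J\subseteq K$, with $J=K$ in case {\rm(a)}. The host is accepted by at least $(1+\eps)t/2$ vertices, including $x$. Conditional on the tile being special,
\[
\mathbb P(x=i)\ge\frac\eps{2t}\qquad\text{and}\qquad\mathbb P(J\subseteq A,\ x\in B)\ge\frac{\eps^2}4
\]
for all $i\in[t]$ and all $A,B\subseteq[t]$ with $|A|\ge(1-a)t$ and $|B|\ge t/2$.
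\end{claim}

\begin{proofclaim}
In case (a) we have $a\le1/(48r)$. By Fact~\ref{fact}(i), any $t/24$ vertices contain a double $r$-clique. At most $6rat\le t/8$ vertices $i$ have $|\Gamma(i)|>t/(3r)$. So the other vertices contain at least $5t/(6r)$ disjoint double $r$-cliques, which we take as hosts. Each host is a core and is accepted by at least $2t/3$ vertices. Any set $A$ as above contains at least half of the hosts.

In case (b) we have $a\le1/3-\eps/2$. The hosts are the single vertices that are missed by at most $(1-\eps)t/2$ vertices. By averaging there are at least $t/3$ of them, so any set $A$ as above contains at least $\eps t/2$. Each host lies in at least $t/6$ double edges.

To choose a special tile, pick a host $J$ uniformly, and then pick $x$ uniformly among the vertices that accept $J$. In case (b), let $K$ be a uniformly random double edge containing $J$. The two inequalities follow, the first by taking $A=N^+(i)$. The expected load $\nu$ of a special tile satisfies $\nu(i)\le11/t$ for all $i$.

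Let $\mu(i)=(1/t-\eta\nu(i))/a$. This is a weighting with $|\mu|=(1-\eta)/a\ge N$. Since $\mu(i)\ge(1-11\eta)/(at)$, in case (a) every $\mu$-linked clique is a core. So Lemma~\ref{lem:cliques} or Lemma~\ref{lem:cycles} gives a random tile with expected load $\mu/|\mu|$. Use this tile with probability $1-\eta$, and a special tile otherwise.
\end{proofclaim}

We now cut $H$ into pieces of size at most $\zeta n$, and give each piece an independent tile from Claim~\ref{clm:tile}. In each case we define a set $Z$ of at most $\zeta n$ vertices near the cuts, and a random admissible map $f$.

\medskip\noindent\textbf{Case (a).}
The pieces are intervals of length $\zeta n$. Let $S$ consist of the first $\beta n$ vertices of each piece, so every edge between pieces meets $S$. Let $Z$ be the set of vertices within distance three of $S$. Fix a proper $r$-colouring of $V(H)$ and a host $K_0$. Map $S$ to $K_0$, sending different colour classes to different vertices.

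Consider a piece whose tile has core $K_3$. Choose a double $r$-clique $K_2$ disjoint from $\Gamma(K_3)$ with $|\Gamma(K_2)|\le2t/5$. At least $t/5$ vertices lie outside $\Gamma(K_0)\cup\Gamma(K_2)$, and they contain a double $r$-clique $K_1$. Map the vertices of the piece at distance $j\ge1$ from $S$ to $K_{\min\{j,3\}}$. For each of the three cliques, use a uniformly random bijection from the colour classes to its vertices. Every edge of $H$ is now mapped to a double edge.

Finally, if the tile has a guest $x$, \emph{move} all vertices of $P\setminus Z$ in the piece to $x$. Their neighbours are mapped to $K_3$, which $x$ accepts. As $P$ is a packing, $f$ is admissible and all moved vertices are free.

\medskip\noindent\textbf{Case (b).}
Root $H$, and partition it into $O(\Delta/\zeta)$ subtrees of size at most $\zeta n$. These are the pieces. Let $Z$ be the set of vertices within distance $1/\zeta$ of the root of some piece.

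We treat the pieces from the top down. For a piece with core $K$, pick $z\in K$ uniformly. Fix a host $y\in N^+(z)$ and a double edge $yy'$. Map the root of the piece to an in-neighbour of $y$ which is also an out-neighbour of the image of its parent, if it has one. This is possible as $y$ has more than $at$ in-neighbours. Map the vertices at depths $1,2,3,\dots$ in the piece to $y,y',y,\dots$, with the following exception. Each vertex at odd depth at least three that still follows this pattern chooses one of its children in the piece, if it has any, uniformly and independently. This child \emph{jumps} to $z$. It and its descendants in the piece then \emph{follow $K$}, advancing one step along $K$ in each generation.

Finally, if the tile has a guest $x$, we \emph{move} to $x$ every $p\in P\setminus Z$ in the piece whose grandparent follows $K$ and whose parent is mapped to $N^+(x)$. As $K$ is then a double edge, all neighbours of such a $p$ have the same image.

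Call a vertex \emph{exceptional} if it jumped or was moved. Every other child is mapped to an out-neighbour of the image of its parent. If $p$ is exceptional and has parent $q$, then $f(q)\in N^+(f(p))$. Moreover, the edge from $q$ to its own parent is mapped to a double edge, and $q$ has no other exceptional child; here we use that $P$ is a packing. So $f$ is admissible. The children of a moved vertex have no exceptional children, so all moved vertices are free.

For $p\notin Z$, the grandparent of $p$ fails to follow $K$ with probability at most $(1-1/\Delta)^{1/(2\zeta)-3}\le\zeta$. The choice of jumping vertices is independent of $z$. Given this choice, each vertex that follows $K$ has a uniform image in $K$ before the moves.

\medskip
In both cases, for $p\notin Z$ and given the tile $\tau$ of its piece, the distribution of $f(p)$ is within $\zeta$ of $g_\tau$ if $p\in P$, and within $\zeta$ of $u_\tau$ otherwise. As the expected load is uniform, $\mathbb Eu_\tau(i)$ and $\mathbb Eg_\tau(i)$ are at most $L/t$. Thus
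\[
\mathbb E|f^{-1}(i)\setminus Z|\le n/t+\zeta n\qquad\text{and}\qquad\mathbb E|(f^{-1}(i)\cap[2\sigma n])\setminus Z|\le2L\sigma n/t+\zeta n.
\]
Let $Q$ be the set of $p\in Q^*\setminus Z$ such that the tile of $p$ is special, $p$ was moved, and $f(N_H(p))$ lies in the host. These vertices are free and satisfy (A2). Given any special tile for its piece, a vertex of $Q^*\setminus Z$ lies in $Q$ with probability at least $1/3$. By Claim~\ref{clm:tile}, $\mathbb E|Q\cap f^{-1}(i)|\ge2\sigma^2n/t$, and each count in (A3) has expectation at least $2\sigma^2n$.

Each of these at most $3t+4^t$ random variables is a sum of independent contributions from the pieces, so it has variance at most $\zeta n^2$. By Chebyshev's inequality, with positive probability they are all within $\zeta^{1/3}n$ of their expectations. Then (A1) and (A3) hold, and Lemma~\ref{lem:embed} completes the proof.
\end{proof}

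\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bound in (i) follows from Theorem~\ref{thm:general}, as $n/\rho(H)\le\Delta^2+1$. For the lower bound, let $q$ be the largest prime below $\Delta$. The polarity graph of the projective plane of order $q$ has maximum degree $q+1$, diameter two and $q^2+q+1=(1-o(1))\Delta^2$ vertices. Apply Proposition~\ref{prop:packing} to as many disjoint copies of it as fit, padded with isolated vertices.

For (ii), the square of a planar graph of maximum degree $\Delta$ has chromatic number at most $(3/2+o(1))\Delta$~\cite{HHMR,AEH}. So $n/\rho(H)\le(3/2+o(1))\Delta$, and Theorem~\ref{thm:main} applies by~\cite{BPTW}. For the lower bound, use disjoint copies of Wegner's planar graph of diameter two on $\lfloor3\Delta/2\rfloor+1$ vertices~\cite{W}. Part (iii) is Theorem~\ref{thm:main} with $\ell=|F|$.
\end{proof}

\section{Remarks}\label{sec:remarks}

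When $n/\rho(H)$ and $\chi(H)$ are comparable, Theorem~\ref{thm:main} determines the distance of the threshold from $n$ only up to a constant factor. A natural example is the $k$th power of a Hamilton cycle, where it gives the upper bound $(1-1/(52k+102))n$.

For $k\ge2$, the lower bound of Proposition~\ref{prop:packing} is not tight for this graph. Take disjoint sets $X,Y,Z$ with $|X|=|Z|=\lfloor n/(2k+2)\rfloor+1$. Make $X$ and $Y\cup Z$ cliques with all colours distinct, and join each $y\in Y$ to all of $X$ in a new colour $y$. Then $\delta^c(G)=n-|X|-1$. In a properly coloured $k$th power of a Hamilton cycle, no vertex outside $X$ has two neighbours in $X$. This forces the vertices of $X$ to be more than $2k$ apart on the cycle. So $|Y|\ge2k|X|$, which is false.

\begin{question}
Let $k\ge2$. Does $\delta^c(G)\ge(1-\frac1{2k+2}+o(1))n$ force a properly coloured $k$th power of a Hamilton cycle?
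\end{question}

We do not know the threshold for trees with $\gamma(T)>n/3$. In Theorem~\ref{thm:general}, disjoint copies of the graph in Proposition~\ref{prop:chi} with $s=2$ show that the second term must be at least linear in $\Delta$.

\begin{question}
Does Theorem~\ref{thm:general} hold with $C\Delta$ in place of $C\Delta^{3/2}$?
\end{question}

\end{document}
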